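# A short proof of the superconstant inapproximability of decision tree learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch, Strassle and Tan (COLT 2024) proved that properly learning decision trees with membership queries is NP-hard even when the hypothesis may be any constant factor larger than the target. They also gave a tradeoff for larger factors. We prove both statements at full strength, starting from the same hardness of Vertex Cover. The proof consists of a new target function, one explicit tree for it, and one counting inequality that handles errors and gap amplification together. As a by-product, the same function shows that, under the randomized Exponential Time Hypothesis, no polynomial-time query learner achieves hypothesis size $s^{2-\delta}$ for targets of size $s$.

## 1. Introduction

The *size* $|T|$ of a decision tree is its number of leaves, and $\mathrm{DT}(f)$ is the least size of a tree computing $f$.

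A *query learner* receives $s$ and $\varepsilon$, membership queries to a function $f$ with $\mathrm{DT}(f)\le s$, and labelled examples from an arbitrary distribution $\mathcal D$. With probability at least $2/3$ it must output a tree $T$ whose error $\Pr_{z\sim\mathcal D}[T(z)\ne f(z)]$ is at most $\varepsilon$. As usual, time bounds $t$ are nondecreasing and at least as large as their first argument. Throughout, $n$ is the length of a SAT instance.

### Previous results

For learners that see only random examples, Hancock, Jiang, Li and Tromp [HJLT96] proved superconstant inapproximability. Under stronger assumptions, polynomial-time learners are ruled out whatever the size of the output tree [ABFKP08, KST23a, KST24b]. These reductions do not supply membership queries, because their target functions encode the solution of the hard instance.

For minimizing a given tree with no error allowed, Sieling [Sie08] proved NP-hardness within every constant factor.

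For query learners, Koch, Strassle and Tan first proved NP-hardness when the output must have size $s$ [KST23b]. They then proved the following theorem, which to my knowledge is the best result to date.

**Theorem 1** ([KST24a, Theorems 1 and 2]).

**(a)** *For every constant $C>1$ there is a constant $\varepsilon>0$ such that the following holds. Suppose a query learner, on $p$-variable targets of size $s=O(p)$, runs in time $t(p)$ and outputs a tree of size at most $Cs$ and error at most $\varepsilon$. Then SAT can be solved in randomized time $O(n^2)\cdot t(\mathrm{poly}(n))$.*

**(b)** *Let $r\ge1$. Suppose a query learner runs in time $t(s,1/\varepsilon)$ and outputs a tree of size $2^{O(r)}s$ and error at most $\varepsilon$. Then SAT can be solved in randomized time $\tilde O(rn^2)\cdot t(n^{O(r)},2^{O(r)})$.*

The only earlier proof I know is the original one. It uses:

1. upper and zero-error lower bounds for a padded edge-indicator function, the lower bound being imported from [KST23b];
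2. a patch-up lemma based on certificate complexity, and its XOR version;
3. a hard-distribution lemma based on sensitivity, and its XOR version;
4. an identity between sensitivity and certificate complexity for restrictions of that function;
5. an extension of Savický's XOR theorem [Sav02] to partial functions.

### What is new

Sections 2–4 prove Theorem 1 with these five ingredients replaced by two short lemmas, both proved from scratch. The prefactors in (a) and (b) also improve, to $\tilde O(n)$ and $\tilde O(rn)$.

The simplification comes from the target function. Its tree size is governed by the number of leaves that a fixed set of positive examples reaches. A mishandled example saves at most one such leaf, so an erring tree can be analysed as it stands, with no need to repair it first.

Section 5 is not needed for Theorem 1. It uses the same function to prove a result that I believe is new: a polynomial inapproximability factor for query learners.

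### The starting point

The only external result used for Theorem 1 is the one from which [KST24a] also starts.

**Fact 2 (gap Vertex Cover).** *There are integer constants $q,d\ge1$ and a polynomial-time reduction with the following property. It maps a formula $\varphi$ of length $n$ to an integer $k\ge 1$ and a graph $G$ with $N=\tilde O(n)$ vertices and maximum degree at most $d$. If $\varphi$ is satisfiable, $G$ has a vertex cover of size at most $k$. Otherwise every vertex cover has size at least $(1+2/q)k$.*

This is the PCP theorem [AS98, ALMSS98] combined with [PY91]. The bound $N=\tilde O(n)$ comes from [BS08, Din07] and affects only the prefactors.

### Borrowed ideas

Encoding a cover as an OR that separates given points from $0$ is classical [Hau88, HJLT96]. Padding that makes lower-order costs negligible is used in [Fel06, KST23b]. Powering amplifies gaps in [HJLT96, Sie08, KST24a], and [KST23b, KST24a] pair positive examples with perturbed negative ones. The observation that a query splits only one factor of a product is the step behind Savický's theorem.

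## 2. The target function and a small tree for it

Let $P,Q\subseteq\{0,1\}^N$ be disjoint and let $L\ge1$. For $x\in\{0,1\}^N$ and $y\in\{0,1\}^L$, define

$$
g(x,y)=\begin{cases}
0 & \text{if } x\in Q,\\
y_1\vee\dots\vee y_L & \text{if } x\in P,\\
1 & \text{otherwise.}
\end{cases}
$$

This is a total function, and it is easy to evaluate given $P$ and $Q$. For large $L$, the main cost for a tree is scanning $y$. The next lemma lets many points of $P$ share one scan.

**Lemma 3.** *Suppose a tree $S$ with $a$ accepting leaves accepts all of $P$ and rejects all of $Q$. Then*

$$\mathrm{DT}(g)\le aL+|S|+N\,|P\cup Q|.$$

*Proof.* Run $S$ on $x$. If it accepts, then $x\notin Q$, so we read $y_1,y_2,\dots$ and output $1$ at the first $1$. This gives $aL$ finished leaves and $|S|$ unfinished ones.

At an unfinished leaf, either $S$ rejected, so that $x\notin P$, or else $y=0$. In both cases $g(x,y)=0$ exactly when $x\in P\cup Q$. Decide this by reading the remaining bits of $x$. Output $1$ as soon as no point of $P\cup Q$ agrees with all the bits of $x$ read on the path. Output $0$ if this never happens.

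Each of these last queries adds one leaf and lies on the path of $(x,0)$ for some $x\in P\cup Q$. Each such path contains at most $N$ of them. ∎

Now let $G$ be a graph on $[N]$ with $m\ge1$ edges. Let $E\subseteq\{0,1\}^N$ be the set of indicator vectors of its edges, and take $P=E$ and $Q=\{0\}$. For an integer $R\ge1$, the target function is

$$
F(x^1,y^1,\dots,x^R,y^R)=g(x^1,y^1)\wedge\dots\wedge g(x^R,y^R).
$$

Suppose $G$ has a vertex cover of size at most $k$. Let $S$ read the variables of the cover and accept at the first $1$. Then $a\le k$ and $|S|\le k+1$. Running the tree of Lemma 3 on the $R$ copies in turn gives

$$
\mathrm{DT}(F)\le\bigl(kL+(k+1)+N(m+1)\bigr)^R. \tag{1}
$$

## 3. The lower bound

Let $U=\{u_1,\dots,u_L\}$ be the set of unit vectors in $\{0,1\}^L$, and let $Z=(E\times U)^R$. A point of $Z$ consists of $2R$ *blocks* $x^1,y^1,\dots,x^R,y^R$. To *erase* a block is to set all its bits to $0$.

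For $e\in E$ and $u\in U$ we have $g(e,u)=1$ and $g(0,u)=g(e,0)=0$. Hence

$$
F=1\text{ on }Z,\text{ and erasing any one block of a point of }Z\text{ makes }F=0. \tag{2}
$$

To sample from $\mathcal D$, choose $z\in Z$ uniformly. Then output one of its $2R+1$ *variants* uniformly: either $z$ itself, or $z$ with one block erased.

**Lemma 4.** *Let $\mathrm{vc}(G)$ be the minimum size of a vertex cover of $G$. Every tree $T$ with error at most $\varepsilon$ for $F$ under $\mathcal D$ satisfies*

$$|T|\ \ge\ \bigl(\mathrm{vc}(G)\,L\bigr)^R-(2R+1)\,\varepsilon\,(mL)^R.$$

*Proof.* Call $z\in Z$ *bad* if $T$ errs on some variant of $z$. Since $|Z|=(mL)^R$, there are at most $(2R+1)\varepsilon(mL)^R$ bad points.

For a set $H$ of nonzero Boolean vectors, let $\tau(H)$ be the least size of a set of coordinates that contains a $1$ of every vector in $H$. Then

$$
\tau(E)=\mathrm{vc}(G),\qquad \tau(U)=L,\qquad \tau(H)\le|H|,\qquad \tau(H\cup H')\le\tau(H)+\tau(H').
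$$

The points of $Z$ that reach a given node of $T$ form a product $H_1\times\dots\times H_{2R}$. Here $H_i$ is the set of values of block $i$, in $E$ or in $U$, that agree with the path to the node. Give the node the *weight* $\prod_i\tau(H_i)$.

The root has weight $(\mathrm{vc}(G)L)^R$. A query splits one $H_i$ into two parts and leaves the others unchanged. So the weight of a node is at most the sum of the weights of its children, and the leaves have total weight at least $(\mathrm{vc}(G)L)^R$.

There are two kinds of leaves.

* *The path reads a $1$ in every block.* Then every $\tau(H_i)\le1$, so the weight is at most $1$.
* *In some block the path reads no $1$.* Any $z\in Z$ that reaches this leaf still reaches it when that block is erased. By (2), $z$ is bad. The weight is at most $\prod_i|H_i|$, which is therefore the number of bad points reaching the leaf.

Summing over the leaves gives $(\mathrm{vc}(G)L)^R\le|T|+\#\{\text{bad points}\}$. ∎

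## 4. Proof of Theorem 1

Suppose the learner outputs trees of size at most $As$, where $A=C$ in (a) and $A=2^{O(r)}$ in (b). Given $\varphi$, compute $(G,k)$ by Fact 2. We may assume $k\le N$ and $1\le m\le dk$, since otherwise it is immediate whether $\mathrm{vc}(G)\le k$.

**Parameters.** Put $\beta=(q+2)/(q+1)$, and let $R$ be the least integer with $\beta^R>A+1$. Set

$$
L=q(d+3)N,\qquad s_0=(1+1/q)\,kL,\qquad s=s_0^R,\qquad \varepsilon=(3d)^{-R}.
$$

**Satisfiable case.** We have $(k+1)+N(m+1)\le(d+3)kN=kL/q$. So (1) gives $\mathrm{DT}(F)\le s$.

**Unsatisfiable case.** We have $\mathrm{vc}(G)L\ge(1+2/q)kL=\beta s_0$. Also $mL\le ds_0$ and $2R+1\le3^R$. By Lemma 4, every tree with error at most $\varepsilon$ has size at least

$$
(\beta s_0)^R-3^R(3d)^{-R}(ds_0)^R=(\beta^R-1)\,s>As.
$$

**Number of variables.** The function $F$ has $R(N+L)\le Rs_0\le s$ variables. To meet the condition $s=O(p)$, add dummy variables until there are $p=\Theta(s)$ in total. They are ignored by $F$ and are always $0$ under $\mathcal D$. Both cases above remain valid, because substituting $0$ for the dummies in a tree neither increases its size nor changes its error.

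**The algorithm.** Run the learner on $F$ and $\mathcal D$ with parameters $s,\varepsilon$, stopping it at its time bound. Accept if it outputs a tree of size at most $As$ and error at most $\varepsilon$. Compute the error exactly by enumerating the $(2R+1)(mL)^R$ outcomes of the sampler.

A satisfiable formula is accepted with probability at least $2/3$. An unsatisfiable formula is never accepted.

**Running time.** Answering a membership query or drawing an example takes time $\tilde O(R(N+L))=\tilde O(Rn)$, since the dummy coordinates never need to be read or changed. The setup and the final check take time $n^{O(R)}$. As $s=n^{O(R)}$ and $1/\varepsilon=2^{O(R)}$, the total is

$$
\tilde O(Rn)\cdot t\bigl(n^{O(R)},2^{O(R)}\bigr).
$$

In (b), $R=O(r)$, which gives the claim. In (a), $R$ and $\varepsilon$ are constants depending only on $C$, and $p=\mathrm{poly}(n)$, so the time is $\tilde O(n)\cdot t(\mathrm{poly}(n))$. ∎

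**Remarks.** The consequences drawn in [KST24a] follow as well.

* Since $\log s=O(R\log n)$, taking $R=\mathrm{polylog}(n)$ gives the factor $2^{(\log s)^\gamma}$ for any constant $\gamma<1$, unless SAT has randomized quasipolynomial-time algorithms.
* Lemma 3 with the trivial cover $[N]$ constructs an explicit tree of size $n^{O(R)}$ for $F$. So the same gaps hold for minimizing a given tree, even when error $\varepsilon$ under an explicit distribution is allowed.

## 5. A by-product: polynomial factors

Lemma 3 applies to any labelled sample, so it also transfers hardness from random examples to queries.

**Theorem 5.** *Fix $0\le\alpha<1$. Suppose a query learner runs in time polynomial in $s$, $1/\varepsilon$ and the number of variables, and outputs trees of size at most $s^{1+\alpha}$. Then decision trees are PAC learnable in polynomial time, with decision tree hypotheses, from random examples alone.*

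Under the randomized Exponential Time Hypothesis, no polynomial-time algorithm learns $N$-variable trees of size $N$ to error $1/N$ from random examples with decision tree hypotheses [KST23a, Theorem 1]; see also [ABFKP08]. Under that hypothesis, then, no such query learner exists. Compared with Theorem 1, this gives the larger factor $s^\alpha$, but it needs a stronger assumption and inverse-polynomial error.

*Proof.* Let the target be a tree of size at most $K$ on $N$ variables, to be learned to error $\eta$. Draw $M$ examples, with $M$ chosen below. Let $P$ and $Q$ be the sets of positive and negative examples, and form $g$ with $L=NM$. Applying Lemma 3 with $S$ the unknown target gives

$$\mathrm{DT}(g)\le KL+K+NM\le 3KL=:s.$$

Run the query learner on $g$, with the uniform distribution on $W=(P\cup Q)\times(U\cup\{0\})$ and with $\varepsilon=1/(2|W|)$. We can answer its queries from the sample. After a constant number of attempts, with probability at least $0.9$ we have a tree $T$ of size at most $s^{1+\alpha}$ that agrees with $g$ on all of $W$.

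For $x\in P$ we have $g(x,u_j)\ne g(x,0)$, so the path of $(x,u_j)$ reads $y_j=1$. The sets of leaves reached by $P\times\{u_j\}$, for $j=1,\dots,L$, are therefore disjoint. Choose $j$ for which this set has at most $s^{1+\alpha}/L=3Ks^\alpha$ leaves.

Substitute $y=u_j$ in $T$ and remove repeated queries. Then replace every maximal subtree that no point of $P$ enters by a rejecting leaf. Output the resulting tree, which accepts $P$ and rejects $Q$. Its internal nodes lie on at most $3Ks^\alpha$ paths of length at most $N$, so its size is at most

$$B=1+3NKs^\alpha=O\bigl((NK)^2M^\alpha\bigr).$$

We finish with Occam's argument [BEHW87]. There are $2^{O(B\log 2N)}$ trees of size at most $B$. Each one with error above $\eta$ fits the sample with probability at most $e^{-\eta M}$. Choose $M$ so that $M^{1-\alpha}$ is a sufficiently large constant multiple of $(NK)^2\log(2N)/\eta$. By a union bound, with probability at least $0.9$ no such tree fits the sample.

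The output thus has error at most $\eta$ with probability at least $0.8$. Both $M$ and the running time are polynomial in $N$, $K$ and $1/\eta$. ∎
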